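\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\tn}[1]{\|#1\|_T}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\nm}{n_{\min}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The optimal Bennequin inequality for the Thurston norm]
{On the optimal Bennequin inequality\\ for the Thurston norm of link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach and Mangum extended Bennequin's inequality to a lower bound for the Thurston norm of a closed braid complement at the classes with non-negative coordinates. We prove a stronger inequality, in which the contribution of every link component is counted with its absolute value, and we obtain a bound at all other classes from the same braid. The gain over the old inequality, and over its refinements by the four-ball genus, can be arbitrarily large.

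We then show that the new bound is optimal at every integral class. For any prescribed linking numbers, writhes and numbers of strands there is a closed braid that attains it, up to an error which stays bounded when these data are scaled up.
\end{abstract}

\maketitle

Few lower bounds for the Thurston norm of a link complement can be read off a diagram by counting crossings. The basic one is Bennequin's inequality \cite{Be}, which concerns the class dual to a Seifert surface. Dasbach and Mangum \cite{DM} carried it over to other classes. Let $L=L_1\cup\dots\cup L_r$ be a closed braid in which $L_i$ has $n_i$ strands. Let $W$ be its \emph{crossing matrix}: $W_{ii}$ is the algebraic number of self-crossings of $L_i$, and $W_{ij}=\lk(L_i,L_j)$ for $i\ne j$. Their relative Bennequin inequality \cite[Corollary 1.4.6]{DM} can be written as
\begin{equation}\label{old}
\tn{C}\ \ge\ \sum_i (WC)_i-\sum_i n_iC_i\qquad\text{if all } C_i\ge0 .
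\end{equation}
They also observe that $(WC)_i$ may be replaced by $|(WC)_i|$ when $C_i=0$ \cite[Scholium 1.4.7]{DM}. For a class with coordinates of both signs they reorient the link and braid it again, which changes $W$ and the $n_i$.

Bennequin's inequality has been refined in many ways. Rudolph \cite{Ru} proved it for surfaces in the four-ball, using work of Kronheimer and Mrowka \cite{KM}. The invariants $\tau$ and $s$ give bounds between the Bennequin number and the four-ball genus \cite{P1,P2,Sh}; for links see \cite{Ca,HR}. Baker and Etnyre \cite{BE} treat rational Seifert surfaces, and Iida and Suzuki \cite{IS} have recently settled the case of equality. Bounds of a different kind come from the Alexander polynomial \cite{McM} and from Heegaard Floer theory \cite{CG}, and link Floer homology determines the norm \cite{OS}.

Our question is how much the data $W$ and $n=(n_1,\dots,n_r)$ of \eqref{old} really say about the norm. The answer has two parts.

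\begin{enumerate}
\item \emph{The inequality} (Theorem \ref{main}). If all $C_i\ge0$, then
\[
\tn{C}\ \ge\ \sum_i |(WC)_i|-\sum_i n_iC_i .
\]
Thus a positive and a negative component reinforce each other, whereas in \eqref{old} they cancel. If $C$ has coordinates of both signs, then for the same braid
\[
\tn{C}\ \ge\ \Bigl|\sum_{C_i\neq0}(WC)_i\Bigr|+\sum_{C_i=0}|(WC)_i|-\sum_i n_i|C_i| .
\]
In Section \ref{comparison} we apply the method to band words with letters of both signs. We also give links for which the new bound at $(1,1)$ is arbitrarily large, while McMullen's inequality and all bounds for the four-ball genus of the link give nothing.

\item \emph{Its optimality} (Theorem \ref{optimal}). Fix an integral class $C$. The least value of $\tn{C}$ among closed braids with given $W$ and $n$ equals the bound of Theorem \ref{main} up to an error
\[
O\bigl(1+\max|W_{ij}|/\min n_i\bigr).
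\]
For large $n_i$ the error is bounded if $C$ has coordinates of both signs, and also if one prescribes only $WC$ and $n$. In general its order cannot be lowered. We do not determine the error exactly.
\end{enumerate}

The proof of the inequality uses the familiar fact that a Seifert surface is a cobordism between any two complementary parts of its boundary. We apply Rudolph's theorem to this cobordism and to the cables constructed in \cite{DM}. The proof of optimality is an explicit construction and takes up Section \ref{sec:optimal}.

\section{The setting and the inequality}

\subsection{Norm minimizing surfaces}\label{surfaces}

Let $L=L_1\cup\dots\cup L_r\subset S^3$ be an oriented link with exterior $M$, meridians $\mu_i$ and preferred longitudes $\lambda_i$. We write $C\in H^1(M;\R)$ as the vector with entries $C_i=C(\mu_i)$. For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{-\chi,0\}$ over its components. The Thurston norm $\tn{C}$ of an integral class is the least $\chi_-(S)$ over the properly embedded oriented surfaces dual to $C$. It extends to a semi-norm on $\R^r$ \cite{Th}.

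By \cite[Lemma 1.2.1]{DM} and its proof, a minimizing surface $S$ can be chosen to meet the $i$-th boundary torus in a possibly empty family $\gamma_i$ of parallel, coherently oriented, essential curves. We discard closed components, which are trivial in $H_2(M,\partial M)$. Since $\partial S$ is null-homologous in $M$,
\begin{equation}\label{slope}
[\gamma_i]=C_i[\lambda_i]-\Bigl(\sum_{j\ne i}C_j\lk(L_i,L_j)\Bigr)[\mu_i].
\end{equation}

\subsection{Bennequin's inequality for a pair of sublinks}

For a braid $\br$, let $\crs(\br)$ be its algebraic crossing number and $\nu(\br)$ its number of strands. The empty link is the closure of the braid without strands. A \emph{Seifert surface} is a compact oriented surface in $S^3$ without closed components; it may be disconnected.

\begin{theorem}[Rudolph \cite{Ru}]\label{slice}
If the closure of $\br$ bounds a compact oriented surface $G$ without closed components, smoothly embedded in $D^4$, then
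$-\chi(G)\ge\crs(\br)-\nu(\br)$.
\end{theorem}

\begin{lemma}\label{pair}
Let the boundary of a Seifert surface $F$ be divided into two sublinks $J$ and $J'$. Suppose that $J$ is isotopic to the closure of $\br$, and $J'$ to the closure of $\br'$. Then
\[
-\chi(F)\ \ge\ \crs(\br)-\crs(\br')-\nu(\br)-\nu(\br').
\]
If some component of $F$ meets both $J$ and $J'$, in particular if $\lk(J,J')\ne0$, then $2$ may be added to the right hand side.
\end{lemma}

\begin{proof}
Choose a smooth function $f\colon F\to[0,1]$ with $f^{-1}(1)=J$ and $f^{-1}(0)=J'$ and without critical points on $\partial F$. Its graph is a properly embedded copy of $F$ in $S^3\times[0,1]$. Let $D^3\subset S^3$ be a ball containing $F$ in its interior. Then the graph lies in the four-ball $D^3\times[0,1]$. The two ends of this ball inherit opposite orientations, so the boundary of the graph is the split union of $J$ and the mirror image of $J'$. This link is the closure of a braid with $\nu(\br)+\nu(\br')$ strands and algebraic crossing number $\crs(\br)-\crs(\br')$. Theorem \ref{slice} gives the first claim.

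Now let $\alpha\subset F$ be a properly embedded arc from $J'$ to $J$. Choose $f$ so that it maps $\alpha$ diffeomorphically onto $[0,1]$. By isotopy extension, a level preserving diffeomorphism of $S^3\times[0,1]$ makes the graph of $f|_\alpha$ vertical. Remove an open tubular neighbourhood of this arc. What remains is a four-ball containing a copy of $F$ cut along $\alpha$, of Euler characteristic $\chi(F)+1$. Its boundary is a connected sum of $J$ and the mirror image of $J'$. Such a sum is the closure of a braid with the same algebraic crossing number as before and one strand fewer. Hence
\[
-\chi(F)-1\ \ge\ \crs(\br)-\crs(\br')-\nu(\br)-\nu(\br')+1 .
\]
Finally, if no component of $F$ meets both sublinks, then they bound disjoint surfaces and $\lk(J,J')=0$.
\end{proof}

\subsection{The inequality at all points}

Given $W$ and $C$, put
\[
Z=\sum_{C_i=0}|(WC)_i| .
\]
For a set $P$ of indices, $L_P$ is the union of the $L_i$ with $i\in P$. In the first form of our inequality, two complementary sublinks may be braided independently of each other.

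\begin{proposition}\label{general}
Let $\{1,\dots,r\}=P\sqcup N$, and put $\epsilon_i=1$ on $P$ and $\epsilon_i=-1$ on $N$. Present each of $L_P$ and $L_N$ as a closed braid. Read off $n_i$ and $W_{ii}$ from these braids, and put $W_{ij}=\lk(L_i,L_j)$ for $i\ne j$. Then every integral class $C$ with all $C_i\ge0$ satisfies
\[
\tn{C}\ge Z+\sum_{C_i\ne0}\bigl(\epsilon_i(WC)_i-n_iC_i\bigr)
\qquad\text{and}\qquad
\tn{C}\ge Z-\sum_iC_i .
\]
If $\kappa=\sum_{i\in P,\,j\in N}C_iC_jW_{ij}$ is not zero, then $2$ may be added to the first bound.
\end{proposition}

\begin{proof}
Put $x=WC$ and take $S$ as in Section \ref{surfaces}. If $C_i=0$, then by \eqref{slope} the family $\gamma_i$ consists of $|x_i|$ meridians. Cap them off with meridian disks. This gives a surface $F\subset S^3$ with
\begin{equation}\label{capped}
-\chi(F)=-\chi(S)-Z\le\tn{C}-Z .
\end{equation}
A closed component of $F$ would contain one of the disks, and so would meet some $L_i$ in a non-empty set of points of equal sign. This is impossible in $S^3$, so $F$ is a Seifert surface. It has at most $\sum C_i$ boundary components. Hence $\chi(F)\le\sum C_i$, which gives the second bound.

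Let $P'$ and $N'$ consist of the indices in $P$ and $N$ with $C_i\neq0$. Put $J=\bigcup_{i\in P'}\gamma_i$ and $J'=\bigcup_{i\in N'}\gamma_i$, so that $\lk(J,J')=\kappa$. The blackboard longitude of $L_i$ is $\lambda_i+W_{ii}\mu_i$. By \eqref{slope} we therefore obtain $\gamma_i$, as in \cite{DM}, by taking $C_i$ blackboard parallels of $L_i$ and inserting the braid $(\s_1\cdots\s_{C_i-1})^{-x_i}$ into them once. This presents $J$ and $J'$ as closures of braids $\br$ and $\br'$ with $\sum n_iC_i$ strands in total. Since $\sum_{i\in P'}C_ix_i=\sum_{i,j\in P'}C_iC_jW_{ij}+\kappa$, we have
\[
\crs(\br)=\sum_{i,j\in P'}C_iC_jW_{ij}-\sum_{i\in P'}(C_i-1)x_i=\sum_{i\in P'}x_i-\kappa .
\]
In the same way $\crs(\br')=\sum_{i\in N'}x_i-\kappa$. The term $\kappa$ drops out of the difference, and Lemma \ref{pair} together with \eqref{capped} gives the remaining claims.
\end{proof}

Call $C$ \emph{mixed} if it has both a positive and a negative coordinate. Define
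\[
B=\begin{cases}
\displaystyle\sum_{C_i\ne0}|(WC)_i|-\sum_in_i|C_i| &\text{if $C$ is not mixed,}\\[4mm]
\displaystyle\Bigl|\sum_{C_i\ne0}(WC)_i\Bigr|-\sum_in_i|C_i| &\text{if $C$ is mixed,}
\end{cases}
\]
and
\[
\Phi(W,n,C)=Z+\max\Bigl\{B,\,-\sum_i|C_i|\Bigr\}.
\]

\begin{theorem}\label{main}
Let $L$ be a closed braid with crossing matrix $W$ and strand numbers $n$. Then every class $C\in H^1(M;\R)$ satisfies
\[
\tn{C}\ \ge\ \Phi(W,n,C).
\]
\end{theorem}

\begin{proof}
On each set of classes with prescribed signs ($+$, $-$ or $0$) of the coordinates, both sides are continuous and positively homogeneous, and rational points are dense. So we may assume that $C$ is integral.

If $C$ is not mixed, we may pass to $-C$ if necessary and assume that all $C_i\ge0$. Now apply Proposition \ref{general} with $P=\{i:(WC)_i\ge0\}$.

If $C$ is mixed, let $N=\{i:C_i<0\}$, let $P$ be its complement, and reverse the orientation of $L_N$. Taken by itself, the reversed sublink is again a closed braid with the same $n_i$ and $W_{ii}$: read its braid word backwards. The reversal replaces $C_i$ by $\epsilon_iC_i=|C_i|$ and $W_{ij}$ by $\epsilon_i\epsilon_jW_{ij}$, and hence $(WC)_i$ by $\epsilon_i(WC)_i$. In terms of the original data, Proposition \ref{general} gives the bounds
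\[
Z+\sum_{C_i\neq0}(WC)_i-\sum_i n_i|C_i|\qquad\text{and}\qquad Z-\sum_i|C_i| .
\]
Applying it with the roles of $P$ and $N$ exchanged changes the sign of $\sum_{C_i\neq0}(WC)_i$.
\end{proof}

Theorem \ref{main} contains \eqref{old} and the scholium of \cite{DM}, both for the braid and for its mirror image.

\section{The comparison with the earlier inequalities}\label{comparison}

\subsection{Band words with letters of both signs}\label{bands}

For $s<t$, the band generator of \cite{BKL} is
\[
a_{s,t}=\s_s^{-1}\cdots\s_{t-2}^{-1}\,\s_{t-1}\,\s_{t-2}\cdots\s_s .
\]
A word of length $l$ in the $a_{s,t}^{\pm1}$ on $\nu$ strands has a \emph{band surface}, a Seifert surface made of $\nu$ disks and $l$ half twisted bands.

In a letter $a_{s,t}^{\pm1}$ we call the strands entering at positions $s$ and $t$ its \emph{left} and \emph{right} strand, and those between them its \emph{middle} strands. The left and the right strand cross once, with sign $\pm1$. Each middle strand crosses the left strand negatively and the right strand positively.

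We draw braids so that in $\s_s$ the strand entering at position $s$ passes underneath. Then a middle strand passes underneath at both of its crossings. The row sum $u_i=\sum_jW_{ij}$ is the sum of the signs of the crossings at which $L_i$ passes underneath. So we have the following rule.
\begin{itemize}
\item[$(*)$] A letter $a_{s,t}$ contributes $1$ to the row sum of its left strand. A letter $a_{s,t}^{-1}$ contributes $-1$ to that of its right strand. There are no other contributions.
\end{itemize}

Divide the closure into sublinks $L_P$ and $L_N$. Call a letter \emph{good} if it is positive with left strand in $L_P$, or negative with right strand in $L_N$. The case $N=\emptyset$ of the next statement is \cite[Proposition 3.1.1]{DM}.

\begin{proposition}
Suppose that all letters of a band word are good, or that all but one are good and $\lk(L_P,L_N)\ne0$. Then the band surface has maximal Euler characteristic among the Seifert surfaces of the closure.
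\end{proposition}

\begin{proof}
The algebraic crossing numbers of the closed braids $L_P$ and $L_N$ differ by $\sum_{P}u_i-\sum_{N}u_i$. By $(*)$ this is $l$ in the first case and $l-2$ in the second. In both cases Lemma \ref{pair} gives $-\chi(F)\ge l-\nu$ for every Seifert surface $F$.
\end{proof}

\begin{remark}
A surface is \emph{quasipositive} if it is isotopic to the band surface of a positive word. By Lemma \ref{pair}, a disjoint union of a quasipositive surface and the mirror image of another one has maximal Euler characteristic, however the two are entangled.

These are the only cases of equality in the first bound of the lemma. Indeed, equality forces $F$ to be a disjoint union of surfaces bounded by $J$ and $J'$. Bennequin's inequality is then an equality for the first and for the mirror image of the second. By \cite[Theorem A]{IS}, a surface with this property is quasipositive. We shall not use this remark.
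\end{remark}

\subsection{The difference between the new and the old bounds}

\begin{proposition}
For odd $k\ge3$ let $L$ be the closure of the $4$-braid $(a_{1,3}a_{2,4}^{-1})^k\s_1^2$. Then
\[
\tn{C}=(k-1)(|C_1|+|C_2|)\qquad\text{for all } C\in\R^2 ,
\]
and Proposition \ref{general} is an equality at $(1,\pm1)$. On the other hand, $L$ bounds a surface of Euler characteristic $-6$ in $D^4$.
\end{proposition}

\begin{proof}
Let $L_1$ consist of the strands starting at odd positions and $L_2$ of the others. Then $n=(2,2)$, $W_{11}=k$, $W_{22}=-k$ and $W_{12}=1$. Apply Proposition \ref{general} with $P=\{1\}$, once for each orientation of $L_2$. As $\kappa\ne0$, we get $\tn{(1,\pm1)}\ge2k-2$.

The band surface of $(a_{1,3}a_{2,4}^{-1})^k$ has two components of Euler characteristic $2-k$, and the factor $\s_1^2$ adds one clasp between them. Hence $(1,0)$ and $(0,1)$ have norm at most $k-1$. This gives $\tn{C}\le(k-1)(|C_1|+|C_2|)$. For $C_1\ge C_2\ge0$ we also have
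\[
\tn{C}\ge C_1\tn{(1,1)}-(C_1-C_2)\tn{(0,1)}\ge(k-1)(C_1+C_2),
\]
and the other sectors of the plane are treated in the same way.

Put $\mathfrak g=a_{1,3}a_{2,4}^{-1}$, $\delta=\s_3\s_2\s_1$ and $k=2j+1$. Conjugation by $\delta$ exchanges $a_{1,3}$ and $a_{2,4}$, so $\delta^{-1}\mathfrak g\delta=\mathfrak g^{-1}$. Our braid therefore equals $(\mathfrak g^j\delta^{-1}\mathfrak g^{-j})\,\delta\,\mathfrak g\,\s_1^2$. This is a product of ten conjugates of generators $\s_i^{\pm1}$, so its closure bounds a ribbon surface with four disks and ten bands.
\end{proof}

At the point $(1,1)$ the norm is thus $2k-2$. Inequality \eqref{old} gives at most $6$ there, for every braid representative of $L$ or of its mirror image. So do the bounds from $\tau(L)$ and $s(L)$. The next example also includes McMullen's inequality in the comparison.

\begin{example}
The untwisted positive Whitehead double of the positive trefoil has trivial Alexander polynomial and bounds a quasipositive surface of genus one \cite{Ru}. Let $J_g$ be the connected sum of $g$ copies. It is the closure of a braid with $\crs-\nu=2g-1$. By Proposition \ref{general}, \emph{every} link whose two components are $J_g$ and its reversed mirror image has
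\[
\tn{(1,\pm1)}\ge4g-2 .
\]
Now tie these two knots locally into the components of a Hopf link. The resulting link has multivariable Alexander polynomial $1$, so its Alexander norm vanishes. One band turns it into the sum of $J_g$ and its reversed mirror image, which is slice. Hence the link bounds an annulus in $D^4$.
\end{example}

\section{The optimality of the inequality}\label{sec:optimal}

\subsection{The least norm for given data}

Call $(W,n)$ \emph{admissible} if $W$ is a symmetric integer matrix, the $n_i$ are positive integers, $W_{ii}\equiv n_i-1 \pmod 2$, and $W_{ii}=0$ whenever $n_i=1$. These are exactly the data of closed braids with $r$ components. The parity condition comes from the sign of an $n_i$-cycle. Conversely, multiplication by $a_{s,t}^{\pm2}$ changes one linking number by $\pm1$, or one diagonal entry by $\pm2$, and nothing else.

Let $\Theta(W,n,C)$ be the least value of $\tn{C}$ over all closed braids with data $(W,n)$. We write $|\cdot|$ for the largest absolute value of an entry, and $\nm=\min n_i$.

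\begin{theorem}\label{optimal}
For every $C\in\Z^r$ there is a constant $K$ such that the following holds for all admissible $(W,n)$, with $\Phi=\Phi(W,n,C)$.
\begin{enumerate}
\item[(a)] $\Phi\le\Theta(W,n,C)\le\Phi+K\,(1+|W|/\nm)$.
\item[(b)] If $\nm\ge K$ and $C$ is mixed, then $\Theta(W,n,C)\le\Phi+K$.
\item[(c)] If $\nm\ge K$, then there is an admissible pair $(W',n)$ with $W'C=WC$, and hence with the same $\Phi$, such that $\Theta(W',n,C)\le\Phi+K$.
\end{enumerate}
\end{theorem}

Put $B^+=\max\{B,0\}$. Note that $\Phi$ and $Z+B^+$ differ by at most $\sum|C_i|$. Thus $Z+B^+$ is the largest homogeneous lower bound, in the following sense.

\begin{corollary}
Fix $C\in\Z^r$. Let $\Psi(W,n)$ be a continuous function of a real symmetric matrix and a positive vector, positively homogeneous of degree one. If $\tn{C}-\Psi(W,n)$ is bounded below over all closed braids with $r$ components, then $\Psi\le Z+B^+$.
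\end{corollary}

\begin{proof}
Apply (a) to admissible data at bounded distance from $(kW,kn)$, divide by $k$, and let $k\to\infty$.
\end{proof}

The lower bound in (a) is Theorem \ref{main}. For the upper bounds we may assume $C\ne0$. From now on $C$ is fixed, and \emph{all constants, including those implied by $O(\cdot)$, depend only on $C$}. We write $x=WC$, and $e_1,\dots,e_r$ for the standard basis of $\R^r$.

\subsection{Coloured braids and their cost}

A \emph{coloured braid} is a braid in $D^2\times[0,1]$ whose strands carry colours from $\{1,\dots,r\}$, with the same sequence of colours at both ends. Its closure may have any number of components of each colour. Its data $(W',n')$ are counted by colours: $n'_i$ is the number of strands of colour $i$, $W'_{ii}$ is the algebraic number of crossings among them, and $2W'_{ij}$ is the algebraic number of crossings between the colours $i\neq j$. When coloured braids are placed side by side, their data add.

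Put $\omega=\sum n'_i|C_i|$. Let the endpoints lie on a diameter of $D^2$, so that $a_{s,t}$ is the half twist along an arc in one of the two half disks. In the other half disk, draw $|C_i|$ parallel arcs from each endpoint of colour $i$ straight to $\partial D^2$, co-oriented according to the sign of $C_i$. These are the $\omega$ \emph{standard arcs}.

A \emph{filling} is a compact oriented surface $\Sigma$, properly embedded in the exterior of the braid, such that
\begin{itemize}
\item $\Sigma$ meets both ends in the standard arcs, and $\partial D^2\times[0,1]$ in $\omega$ vertical segments;
\item every component of $\Sigma$ contains a standard arc.
\end{itemize}
Fillings exist. Indeed, on the outer boundary of the exterior, which is a sphere with holes, the prescribed arcs are dual to the class that takes the value $C_i$ on each meridian of colour $i$. So they extend to a surface dual to this class, and we discard its superfluous components.

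The \emph{cost} of a coloured braid is the least value of $\omega-\chi(\Sigma)\ge0$ over its fillings. Its \emph{excess} is its cost minus $\omega$. The following facts are immediate from the definition.
\begin{itemize}
\item A trivial braid is filled by rectangles and has cost $0$.
\item The cost is subadditive under products. Cost and excess are subadditive when braids are placed side by side.
\item A letter $a_{s,t}^{\pm1}$ whose left and right strand both have colour $i$ costs at most $|C_i|$. To see this, take $|C_i|$ parallel copies of two rectangles joined by a band, and rectangles for the other strands.
\end{itemize}

\begin{lemma}\label{closing}
If the closure of a coloured braid of excess $E$ has exactly one component of each colour, then $\tn{C}\le E+\sum|C_i|$.
\end{lemma}

\begin{proof}
Glue the two ends of a cheapest filling $\Sigma$, and cap off the $\omega$ outer circles by disks transverse to the braid axis. The resulting surface $S$ is dual to $C$, and $-\chi(S)=-\chi(\Sigma)=E$.

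Every component of $S$ has a boundary curve through the end of a standard arc, say on the torus around $L_i$. All intersections of $S$ with the meridian at that endpoint have the same sign. So this curve has non-zero intersection number with every meridian of $L_i$. A fixed meridian in $D^2\times\{0\}$ meets $S$ in only $|C_i|$ points. Hence $S$ has at most $\sum|C_i|$ components, none of them closed, and $\chi_-(S)\le-\chi(S)+\sum|C_i|$.
\end{proof}

It is enough to realize the data approximately.

\begin{lemma}\label{correction}
Let $(W,n)$ be admissible. Suppose that a coloured braid has excess $E$, has data $(W',n')$ with all $n'_i\le n_i-2$, and closes to a link with $c$ components. Then
\[
\Theta(W,n,C)\le E+O\bigl(c+|W-W'|+|n-n'|\bigr).
\]
\end{lemma}

\begin{proof}
Add trivial strands until the strand numbers are $n$, in such a way that the last $2r$ strands have the colours $1,1,2,2,\dots,r,r$. This does not raise the excess.

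As long as two components of the closure have the same colour, merge them by multiplying with a band generator. There are $O(c+|n-n'|)$ such steps. Each has bounded cost and changes the crossing matrix only by $1$ in one diagonal entry, since the crossings with the middle strands cancel.

Now the crossing matrix differs from $W$ by an integer matrix with even diagonal. Remove the difference by multiplying with braids $a_{s,t}^{\pm2}$ on the last $2r$ strands. There are only finitely many such coloured braids on $2r$ strands, so each has bounded cost. Lemma \ref{closing} finishes the proof.
\end{proof}

We shall use two simple kinds of coloured braids.
\begin{itemize}
\item For $\nu\ge2$ and $w\in\R$, let $U_i(\nu,w)$ be a braid $\s_1^{2t+1}\s_2^{\pm1}\cdots\s_{\nu-1}^{\pm1}$ of colour $i$, with exponents chosen so that its algebraic crossing number is $w+O(1)$ and its length is $\max\{|w|,\nu\}+O(1)$. It closes to a knot. Its excess is at most $|C_i|\max\{|w|-\nu,0\}+O(1)$.
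\item Fix a colour $i_0$ with $C_{i_0}\ne0$. For each $z$ with $C_z=0$, let $H_z$ be the braid $\s_1^{2t}$ with colours $z$ and $i_0$, where $tC_{i_0}=x_z+O(1)$. Its crossing matrix maps $C$ to $tC_{i_0}e_z$. Keep the strand of colour $i_0$ straight and let the other one puncture each of its rectangles $|t|$ times. This shows that the excess is at most $|x_z|+O(1)$.
\end{itemize}

\subsection{Mixed classes}

\begin{lemma}\label{twist}
Let $m\in\Z_{\ge0}^r$ satisfy $m\cdot C=0$. Consider $t\in\Z$ full twists on a set of strands of which $m_i$ have colour $i$. This braid has crossing matrix $t\,T(m)$, where $T(m)=mm^{\mathsf T}-\diag(m)$, and its excess is at most $0$.
\end{lemma}

\begin{proof}
In a full twist any two strands cross twice, which gives the matrix. Fill the trivial braid by rectangles, and take a circle in the middle level that runs close to $\partial D^2$. It meets the rectangles in $\omega$ points whose signs add up to $m\cdot C=0$. Adding $\omega/2$ tubes along the circle gives a filling of cost $\omega$ that is disjoint from it. Now twist $t$ times along the disk bounded by the circle. This carries the filling to a filling of the twisted braid.
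\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(b)]
Let $\mathcal W$ be the space of real symmetric matrices $A$ with $\sum_i(AC)_i=0$ and with $(AC)_z=0$ whenever $C_z=0$. The matrices $T(m)$ of Lemma \ref{twist} lie in $\mathcal W$. We claim that they span it.

Since $C$ is mixed, the hyperplane $C^\perp$ contains a vector with positive entries. So the vectors $m$ of the lemma span $C^\perp$, and they are closed under addition. As $T(2m)-2T(m)=2mm^{\mathsf T}$, the span of the $T(m)$ contains $mm^{\mathsf T}$ and $\diag(m)$. By polarization it contains every symmetric matrix that annihilates $C$, and by linearity it contains $\diag(v)$ for all $v\in C^\perp$. Given $A\in\mathcal W$, put $v_i=(AC)_i/C_i$ if $C_i\neq0$ and $v_i=0$ otherwise. Then $v\in C^\perp$ and $(A-\diag(v))C=0$. This proves the claim.

Fix finitely many vectors $m$ whose $T(m)$ span $\mathcal W$. Let $K_0$ be the sum of all their entries plus $2r+2$, and assume $\nm\ge K_0+2$. Put
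\[
y=\sum_{C_i\ne0}x_i,\qquad w_i=\sign(C_i)\,\frac{n_i\,y}{\sum_jn_j|C_j|},
\]
so that $\sum C_iw_i=y$. Place all $U_i(n_i-K_0,w_i)$ and all $H_z$ side by side. The excess is at most
\[
Z+\sum_i|C_i|\max\{|w_i|-n_i,0\}+O(1)=Z+B^++O(1).
\]
If $W_0$ is the crossing matrix, then $W-W_0$ satisfies the equations of $\mathcal W$ up to $O(1)$. So it is within $O(1)$ of an integer combination of the chosen $T(m)$. Add the corresponding twisted braids, one for each chosen $m$. By Lemma \ref{twist} the excess does not grow.

The resulting braid has $W'=W+O(1)$ and $n_i-K_0\le n_i'\le n_i-2$, and its closure has $O(1)$ components. Lemma \ref{correction} gives $\Theta\le Z+B^++O(1)$.
\end{proof}

\subsection{Cables of band words}

Now let all $C_i\ge0$. The twists of Lemma \ref{twist} then involve only colours with $C_i=0$, and we need another way to change the crossing matrix cheaply.

Let $Q$ be twice the least common multiple of the non-zero $C_i$. A \emph{bundle} is a vector $m\in\Z_{\ge0}^r$ with $m\cdot C=Q$. A \emph{pattern} is a band word whose strands are of two types, $1$ and $2$, with the same sequence of types at both ends. We write $l$ for its length, $\nu_1,\nu_2$ for the numbers of strands of each type, $V$ for its $2\times2$ crossing matrix counted by types, and $u_1,u_2$ for the row sums of $V$. Rule $(*)$ applies to these row sums as well.

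\begin{lemma}\label{cable}
Given a pattern and bundles $m_1,m_2$, there is a coloured braid, the \emph{cable} of the pattern by $(m_1,m_2)$, with excess at most $Q(l-\nu_1-\nu_2)$ and with data
\begin{align*}
n'&=\nu_1m_1+\nu_2m_2,\\
W'&=u_1\diag(m_1)+u_2\diag(m_2)-V_{12}\,(m_1-m_2)(m_1-m_2)^{\mathsf T}.
\end{align*}
Each component of type $s$ of the closed pattern gives $\sum_i(m_s)_i$ components of the closed cable.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the part of the band surface in $D^2\times[0,1]$. It consists of $\nu_1+\nu_2$ rectangles and $l$ bands. Choose a vector field transverse to $\Sigma$ that is tangent to the level disks along the strands, and points along the diameter at their endpoints. Push $\Sigma$ along this field to obtain $Q$ parallel sheets. In the process each strand sweeps out a thin ribbon.

Replace each strand of type $s$ by parallel strands on its ribbon, $(m_s)_i$ of them of colour $i$, in an order that depends only on $s$. Since $m_s\cdot C=Q$, we can distribute the sheets among these strands in order, so that $C_i$ consecutive sheets end on each strand of colour $i$. This is a filling, and its Euler characteristic is $Q(\nu_1+\nu_2-l)$. The claims about $n'$ and about the components are clear.

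Along a component $J$ of the closed pattern, the ribbon gives the framing of the Seifert surface. This is minus the linking number of $J$ with the rest of the link, whereas the blackboard framing is the writhe of $J$. Summing over components, we see that the ribbons of type $s$ make $-u_s$ full twists relative to the blackboard framing. Hence
\begin{multline*}
W'=V_{11}m_1m_1^{\mathsf T}+V_{22}m_2m_2^{\mathsf T}+V_{12}(m_1m_2^{\mathsf T}+m_2m_1^{\mathsf T})\\
-\sum_{s=1,2}u_s\bigl(m_sm_s^{\mathsf T}-\diag(m_s)\bigr).
\end{multline*}
Substituting $V_{ss}-u_s=-V_{12}$ gives the formula.
\end{proof}

For $p,q\ge1$ we define two patterns of length $p+q$ on $p+q$ strands. They are modelled on quasipositive annuli along torus knots; compare \cite{Ru2}.
\begin{align*}
X(p,q)&=(a_{1,p+1}\,a_{2,p+2}\cdots a_{q,p+q})\,(a_{1,q+1}\,a_{2,q+2}\cdots a_{p,q+p}),&&\text{types }1^p2^q,\\
Y(p,q)&=(a_{q,p+q}\cdots a_{2,p+2}\,a_{1,p+1})\,(a_{p,q+p}\cdots a_{2,q+2}\,a_{1,q+1}),&&\text{types }1^q2^p.
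\end{align*}
Each letter shifts a block of strands of equal type by one position. The first bracket interchanges the two blocks, and the second restores them. The types within each letter are as follows.
\[
\begin{array}{l|c|c|c|l}
 &\text{letters}&\text{left}&\text{right}&\text{middle strands}\\ \hline
X,\text{ first bracket}&q&1&2&p-1\text{ of type }1\\
X,\text{ second bracket}&p&2&1&q-1\text{ of type }2\\
Y,\text{ first bracket}&q&1&2&p-1\text{ of type }2\\
Y,\text{ second bracket}&p&2&1&q-1\text{ of type }1
\end{array}
\]
By Section \ref{bands}, both patterns have $u_1=q$ and $u_2=p$. The algebraic number of crossings between the two types is $qp+pq$ for $X$, and $q(2-p)+p(2-q)$ for $Y$. Thus
\[
V_{12}=pq\ \text{ for }X(p,q),\qquad V_{12}=p+q-pq\ \text{ for }Y(p,q).
\]
In $X(p,q)$ a strand entering at a position $s>2p$ leaves at $s-p$. In $Y(p,q)$ a strand entering at $s\le q-p$ leaves at $s+p$. So both closures have at most $2p$ components, and the closures of the $h$-th powers have at most $2hp$.

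Combining the two patterns, we can vary $V_{12}$ widely while everything else stays almost fixed.

\begin{lemma}\label{adjustable}
Let $k,d\ge12$ be integers and $p=\min\{k,d\}$. For every real $y$ with $|y|\le dk/2$ there is a pattern $G(y)$ with
\[
\nu_1=2k+p+1,\qquad\nu_2=4k+p,\qquad l=6k+O(d),
\]
\[
u_1=6k+O(d),\qquad u_2=O(d),\qquad V_{12}=y+O(d),
\]
whose closure has $O(d)$ components.
\end{lemma}

\begin{proof}
Let $h=\lceil d/p\rceil$. Then $d\le hp\le2d$. Also $(h-1)k\le d$, because $h>1$ only if $p=k$. For an integer $q\in[k,3k]$, place $X(p,q)^h$, $X(1,4k-q)$ and $Y(p,2k)^h$ side by side. The strand numbers are as stated, there are at most $4hp+2$ components, and
\[
u_1=6k+(h-1)(q+2k),\qquad u_2=2hp+1,\qquad l=u_1+u_2 .
\]
Moreover
\[
V_{12}=hp\,(q-2k)+\bigl[\,4k-q+h(p+2k)\,\bigr].
\]
The bracket lies between $0$ and $6hk\le hpk/2$. So $V_{12}\le-dk/2$ for $q=k$, and $V_{12}\ge dk$ for $q=3k$. In between it grows in steps of $hp-1<2d$, so some $q$ has the required property.
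\end{proof}

\subsection{Classes with non-negative coordinates}

\begin{proof}[Proof of Theorem \ref{optimal}(a)]
Put $\Lambda=1+|W|/\nm$. We have to show that $\Theta\le Z+B^++O(\Lambda)$.

\smallskip
\emph{Step 1: reductions.} A positive and a negative stabilization of $L_i$ raise $n_i$ by $2$ and change neither the link nor $W$. So we may lower the $n_i$ by even numbers, as long as the data stay admissible.

Suppose first that $\nm$ is below some constant. Lower every $n_i\ge4$ to $2$ or $3$. The new data are realized by one of finitely many braids, multiplied by $O(1+|W|)$ factors $a_{s,t}^{\pm2}$ of bounded cost. By Lemma \ref{closing}, $\Theta=O(1+|W|)=O(\Lambda)$.

So we may assume that $\nm$ is as large as we wish in terms of $C$. By (b), and by passing to $-C$ if necessary, we may also assume that all $C_i\ge0$. Lowering an $n_i$ to a value that is still at least $\nm+\sum|x_j|$ changes none of $\nm$, $Z$ and $B^+$. Hence we may assume that
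\begin{equation}\label{size}
|n|+|x|=O(\Lambda\,\nm).
\end{equation}

\smallskip
\emph{Step 2: the bundles.} Let $I=\{i:C_i>0\}$. Choose real numbers $\xi_i^\pm\ge0$ for $i\in I$ with
\[
Q(\xi_i^+-\xi_i^-)=x_i,\qquad Q\sum_{i\in I}(\xi_i^++\xi_i^-)=n\cdot C+B^+ .
\]
This is possible because $n\cdot C+B^+\ge\sum_{I}|x_i|$. One of these numbers is at least $\nm/(2rQ)$. Taking mirror images replaces $W$ by $-W$ and preserves $\Theta$, $Z$ and $B$. So we may assume that this number is $\xi_b^+$, for some $b\in I$.

Put $f_i=(Q/C_i)e_i$ for $i\in I$, and $f_z=f_b+2e_z$ for $z\notin I$. These are bundles with even entries, and $\diag(f_i)C=Qe_i$ for $i\in I$. The differences $f_j-f_b$ with $j\ne b$ form a basis of $C^\perp$. Let $g_1,\dots,g_R$, where $R=r(r-1)/2$, be the bundles $(f_i+f_j)/2$ with $i\le j$ and $i,j\ne b$. By polarization, the matrices
\[
A_\alpha=(f_b-g_\alpha)(f_b-g_\alpha)^{\mathsf T},\qquad 1\le\alpha\le R,
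\]
span the space $\mathcal W_0$ of symmetric matrices that annihilate $C$.

\smallskip
\emph{Step 3: the adjustable part.} Let $k=\lfloor\eta\,\nm\rfloor$ for a small constant $\eta>0$. As $\nm$ is large, $k\ge12$. An integer $d\ge12$ and numbers $y_\alpha$ with $|y_\alpha|\le dk/2$ will be chosen in Step 5. Place the cables of the patterns $G(y_\alpha)$ by $(f_b,g_\alpha)$ side by side.

Let $n^G$ be the vector of strand numbers of this braid. It does not depend on the $y_\alpha$. Each pattern has at most $9k$ strands, whatever $d$ is. So we can fix $\eta$ such that $|n^G|\le\nm/2$ and $6kR\le\xi_b^+$. We have
\begin{equation}\label{used}
n^G\cdot C=QR\,(6k+2p+1),\qquad p\le d .
\end{equation}
By Lemmas \ref{cable} and \ref{adjustable}, the excess is at most $O(d)$, the closure has $O(d)$ components, and the crossing matrix is
\begin{equation}\label{matrixG}
6kR\,\diag(f_b)-\sum_\alpha y_\alpha A_\alpha+O(d).
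\end{equation}

\smallskip
\emph{Step 4: the remaining strands.} Let $\tilde\xi_b^+=\xi_b^+-6kR$, and $\tilde\xi_i^\pm=\xi_i^\pm$ in all other cases. For a constant $K_0$, to be fixed in a moment, put
\[
\rho_j=(n_j-n_j^G-K_0)\,C_j/Q\ \ge0\qquad(j\in I).
\]
By \eqref{used}, the difference $\sum\tilde\xi_i^\pm-\sum\rho_j$ is non-negative and equals $B^+/Q+O(d)$. So there are real numbers $t_{ij}^\pm\ge0$ and $s_i^\pm\ge0$, for $i,j\in I$, with
\[
\sum_{i,\pm}t_{ij}^\pm=\rho_j,\qquad s_i^\pm+\sum_jt_{ij}^\pm=\tilde\xi_i^\pm,\qquad Q\sum_{i,\pm}s_i^\pm=B^++O(d).
\]
Next to the braid of Step 3 place the following braids.
\begin{itemize}
\item For $i,j\in I$ and both signs, the cable of $X(1,\lfloor t_{ij}^\pm\rfloor+1)^{\pm1}$ by $(f_i,f_j)$. Its excess is at most $0$, and its data satisfy $n'=t_{ij}^\pm f_j+O(1)$ and $W'C=\pm Qt_{ij}^\pm e_i+O(1)$.
\item For $i\in I$ and both signs, the cable by $(f_i,f_i)$ of $\s_1^{\pm\lfloor s_i^\pm\rfloor}$, with both strands of type $1$. Its excess is at most $Qs_i^\pm$, and its data satisfy $n'=O(1)$ and $W'C=\pm Qs_i^\pm e_i+O(1)$.
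\item For $z\notin I$, the braids $H_z$ and $U_z(n_z-n_z^G-K_0,0)$.
\end{itemize}
The total number of strands of colour $j$ is now $n_j-K_0+O(1)$, with an implied constant that does not depend on $K_0$. Fix $K_0$ so that this number is at most $n_j-2$ for all $j$. The whole braid has excess at most $Z+B^++O(d)$, and its closure has $O(d)$ components.

\smallskip
\emph{Step 5: the crossing matrix.} Let $W_0$ be the sum of $6kR\diag(f_b)$ and the crossing matrices of the braids added in Step 4. It does not depend on the $y_\alpha$. By construction $W_0C=x+O(1)$. By \eqref{size} and Lemma \ref{cable}, $|W_0|=O(\Lambda k)$. The constants in these two estimates do not depend on $d$. Also $|W|=O(\Lambda k)$. Hence $W-W_0$ is at bounded distance from $\mathcal W_0$, and we can write
\[
W-W_0=-\sum_\alpha y_\alpha A_\alpha+O(1),\qquad|y_\alpha|\le K_1\Lambda k,
\]
with a constant $K_1$ that does not depend on $d$.

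Take $d=\lceil2K_1\Lambda\rceil+12$, and use the resulting $y_\alpha$ in Step 3. By \eqref{matrixG} the whole braid has crossing matrix $W+O(d)$. Lemma \ref{correction} gives $\Theta\le Z+B^++O(d)$, and $d=O(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(c)]
For mixed $C$ this follows from (b). Otherwise repeat the construction above without Step 3, that is, with $R$ and $n^G$ replaced by $0$. The braid of Step 4 then has excess at most $Z+B^++O(1)$, closes to a link with $O(1)$ components, and has a crossing matrix $W_0$ with $(W-W_0)C=O(1)$.

The integer matrices with even diagonal in $\mathcal W_0$ form a lattice of full rank in $\mathcal W_0$. So one of them, say $A$, satisfies $W-W_0=A+O(1)$. Put $W'=W-A$. Then $(W',n)$ is admissible and $W'C=WC$, and Lemma \ref{correction} applied to this pair gives the claim.
\end{proof}

\subsection{The size of the error term}

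One might hope that (b) holds for all classes. It does not, and the order of the error in (a) cannot be lowered.

\begin{proposition}
Let $\nu\ge2$ and $t\ge8\nu^2$ be integers with $t\equiv\nu-1\pmod2$. For
\[
C=(1,1),\qquad n=(\nu,\nu),\qquad W=\begin{pmatrix}-t&t\\ t&-t\end{pmatrix}
\]
we have $\Theta(W,n,C)-\Phi(W,n,C)\ge|W|/(4\nm)$.
\end{proposition}

\begin{proof}
Here $WC=0$, so $\Phi=-2$. A link $L$ with these data has crossing number $c(L)\ge2t$ and braid index $b$ with $2\le b\le2\nu$. Let $\chi(L)$ be the maximal Euler characteristic of its Seifert surfaces. Ito \cite[Theorem 2]{Ito} proved that
\[
c(L)\le f(b)\,(b-\chi(L)),
\]
where $f(2)=1$, $f(3)=5/3$ and $f(b)=2b-5$ for $b>3$. Since $f(b)\le4\nu$, we get
\[
\tn{C}\ge-\chi(L)\ge\frac{t}{2\nu}-2\nu\ge\frac{t}{4\nu}.\qedhere
\]
\end{proof}

\end{document}
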